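\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\gG}{\mathfrak g}
\newcommand{\kK}{\mathfrak k}
\newcommand{\tT}{\mathfrak t}
\newcommand{\pP}{\mathfrak P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bO}{\mathbf O}
\newcommand{\tors}{{\operatorname{tors}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
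\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Local torsion bounds for a fixed abelian variety and varying number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11F80, 14K15}

\begin{abstract}
Fix an abelian variety $A$ over a number field $K$. Le Fourn, Lombardo and Zywina determined the optimal exponent in the bound for $|A(L)_{\tors}|$ by a power of $[L:K]$; under the Mumford--Tate conjecture it is the value predicted by Hindry and Ratazzi. We prove that the same bound holds for the largest integer dividing the number of points on almost every reduction of $A_L$. This integer is a multiple of $|A(L)_{\tors}|$, and it can exceed the torsion of every abelian variety isogenous to $A_L$ by a power of the degree. If the $\ell$-adic monodromy groups of $A$ are connected, then divisibility at a fixed positive proportion of the primes already gives the bound. If these groups equal $\GSp_{2g}$, we also find the optimal dependence on the proportion.
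\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and an abelian variety $A/K$ of dimension $g\geq 1$. As $L$ runs over the finite extensions of $K$, the order of $A(L)_{\tors}$ grows at most polynomially in $[L:K]$. Write $\beta_A$ for the least real number such that
\begin{equation}\label{E:torsion}
|A(L)_{\tors}|\ll_{A,\varepsilon}[L:K]^{\beta_A+\varepsilon}
\end{equation}
for every $\varepsilon>0$. Masser \cite{Ma} showed that $\beta_A\leq g$.

The expected value of $\beta_A$ is expressed through Mumford--Tate groups. Decompose $A_\CC$, up to isogeny, as a product of powers $A_i^{m_i}$ of pairwise nonisogenous simple abelian varieties. For a nonempty set $I$ of indices, let $A_I$ be the corresponding subproduct and $G_{A_I}$ its Mumford--Tate group. Hindry and Ratazzi \cite{HR12} conjectured that $\beta_A$ equals
\[
\gamma_A:=\max_{I}\frac{2\dim A_I}{\dim G_{A_I}}.
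\]
Several families were treated in \cite{Ra,Br,HR10,HR12,HR16,CF}. Le Fourn, Lombardo and Zywina then computed $\beta_A$ for every $A$ in terms of its $\ell$-adic monodromy groups. Their main theorem \cite[Theorem~1.1]{LLZ} states that $\beta_A=\gamma_A$ whenever $A$ satisfies the Mumford--Tate conjecture.

In practice, torsion is bounded by reducing modulo primes. For a prime $\pP$ of $L$ of good reduction, let $A(\FF_\pP)$ be the group of points of the reduction over the residue field. For an integer $N\geq1$, set
\[
\delta_L(N):=\text{the density of the set of primes $\pP$ of $L$ for which $N$ divides $|A(\FF_\pP)|$}.
\]
Let $m_A(L)$ be the largest $N$ with $\delta_L(N)=1$. It is a multiple of $|A'(L)_{\tors}|$ for every abelian variety $A'$ isogenous to $A$ over $L$.

Lang asked whether every such divisibility is explained by the torsion of some $A'$. Katz \cite{Ka} proved that it is for elliptic curves, and gave counterexamples in every dimension $g\geq 3$; see \cite{CY} for surfaces and \cite{AC} for varieties of $\GL_2$-type. So upper bounds for torsion do not in general control $m_A(L)$. Our main result says that the Hindry--Ratazzi bound holds for this larger quantity all the same.

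\begin{thm}\label{T:main}
Suppose that $A$ satisfies the Mumford--Tate conjecture. Then for every $\varepsilon>0$ and every finite extension $L/K$,
\[
|A(L)_{\tors}|\leq m_A(L)\ll_{A,\varepsilon}[L:K]^{\gamma_A+\varepsilon}.
\]
The exponent $\gamma_A$ cannot be lowered.
\end{thm}

The gap between the two quantities can be large. In \S\ref{S:examples} we give fields $L$ for which $m_A(L)$ grows like a power of $[L:K]$, while the torsion stays bounded on the whole $L$-isogeny class of $A$.

The Mumford--Tate conjecture serves only to identify the exponent. Theorem~\ref{T:main} will be deduced from the following statement, which holds for every $A$.

\begin{thm}\label{T:unconditional}
Let $\varepsilon>0$. For every finite extension $L/K$ and every integer $M\geq1$, there is a set of primes $\pP$ of $L$ of positive density for which
\[
\gcd\big(M,|A(\FF_\pP)|\big)\ll_{A,\varepsilon}[L:K]^{\beta_A+\varepsilon}.
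\]
In particular $m_A(L)\ll_{A,\varepsilon}[L:K]^{\beta_A+\varepsilon}$, so $m_A(L)$ and $|A(L)_{\tors}|$ have the same optimal exponent.
\end{thm}

\begin{remark}
The constant does not depend on $M$, so we may take $M=|A(\FF_{\pP_0})|$ for any good prime $\pP_0$. Hence, for every $L$, the bound \eqref{E:torsion} can be certified by counting points at two suitable primes.
\end{remark}

One can weaken the divisibility assumption much further without changing the exponent of the degree.

\begin{thm}\label{T:density}
Suppose that the $\ell$-adic monodromy groups of $A$ are connected, and set $d:=\binom{4g}{2g}$. For every $\varepsilon>0$, every finite extension $L/K$ and every $N\geq1$,
\[
N\ll_{A,\varepsilon}\big(\delta_L(N)^{-d}\,[L:K]\big)^{\beta_A+\varepsilon}.
\]
\end{thm}

Connectedness can always be achieved by a finite extension of $K$. We will see in \S\ref{S:examples} that it cannot be omitted. In the generic case we obtain the best possible relation among $N$, the degree and the density.

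\begin{thm}\label{T:generic}
Suppose that the $\ell$-adic monodromy groups of $A$ equal $\GSp_{2g}$, so that $\gamma_A=2g/(2g^2+g+1)$. Let $\varepsilon>0$. For every finite extension $L/K$ and every $N\geq 1$, the number of orbits of $\Gal(\overline K/L)$ on $A[N]$ is $\ll_{A,\varepsilon}[L:K]^{\gamma_A}N^{\varepsilon}$, and
\[
\delta_L(N)\ll_{A,\varepsilon}\frac{[L:K]^{\gamma_A}}{N^{1-\varepsilon}}.
\]
Conversely, $\delta_L(N)\gg_A[L:K]^{\gamma_A}/N$ when $L=K(A[M])$ and $N=M^{2g}\ell$, for any $M\geq 1$ and any prime $\ell\nmid M$ that is large enough in terms of $A$.
\end{thm}

By a theorem of Serre, the hypothesis holds for instance when $\End(A_{\overline K})=\ZZ$ and $g$ is odd; see \cite{Pi} for this and for many more dimensions.

\begin{remark}
Two questions are not settled here. We do not prove $\beta_A=\gamma_A$ for all $A$; by \cite[Theorem~1.4]{LLZ}, this is equivalent to the Mumford--Tate conjecture. Also, the exponent $d$ in Theorem~\ref{T:density} is not optimal, and outside the setting of Theorem~\ref{T:generic} we do not determine the true dependence on $\delta_L(N)$.
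\end{remark}

\subsection{Notation}
\begin{itemize}
\item We put $n:=2g$, $d:=\binom{2n}{n}$, $\beta:=\beta_A$ and $\Gal_L:=\Gal(\overline K/L)$.
\item For an $n\times n$ matrix $x$, we put $f(x):=\det(1-x)$.
\item The letter $\ell$ stands for a prime. The absolute value on $\Qbar_\ell$ is normalized by $|\ell|=\ell^{-1}$, and $\ord$ is the valuation with $\ord\ell=1$. Lattices have full rank.
\item The number of prime divisors of $N$ is $\omega(N)$. For fixed $C$ we have $C^{\omega(N)}\ll_{C,\varepsilon}N^\varepsilon$.
\item The constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ may depend on $A$ and on any subscripts. They never depend on $\ell$, $L$ or $N$.
\end{itemize}

\subsection{Overview}
The argument of \cite{LLZ} estimates the size of the subgroup fixing a given set of torsion points. In our situation there may be no fixed point, and we know only that the class function $f$ is small on part of the Galois image.

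After recalling the facts we need in \S\ref{S:background}, we show in \S\ref{S:lattices} that a lattice in the Lie algebra has small volume if the derivatives of $f$ along it are small. In \S\ref{S:prime power} we construct such a lattice and obtain the case where $N$ is a prime power. Small and large primes are treated by the same argument. Theorems~\ref{T:main}, \ref{T:unconditional} and \ref{T:density} are proved in \S\ref{S:global}. Theorem~\ref{T:generic} is proved in \S\ref{S:generic} by a separate entropy argument, and \S\ref{S:examples} contains the examples.

Several of the ideas come from elsewhere. The description of $\beta_A$ as a slope is from \cite{LLZ}. Degenerating a space of matrices to one that is stable under a torus is a classical device, used for example in \cite{DKK}. Controlling derivatives through Jacobians and B\'ezout's theorem is standard in the theory of sublevel sets \cite{CCW,Gr}. Our construction of almost periods is modelled on \cite{CS,AFZ} and uses the sampling argument of \cite{GW}.

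\section{Background on the Galois images}\label{S:background}

\subsection{Monodromy groups}
A basis of the Tate module $T_\ell(A)$ gives a representation $\rho_\ell\colon\Gal_K\to\GL_n(\ZZ_\ell)$. The $\ell$-adic monodromy group is the Zariski closure of its image in $\GL_{n,\QQ_\ell}$. Let $G_\ell$ be the identity component of this group, and let $\calG_\ell$ be the closure of $G_\ell$ in $\GL_{n,\ZZ_\ell}$. The next proposition collects known results.

\begin{prop}\label{P:facts}
There is a finite extension $K'/K$ for which the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{F:index} For every $\ell$, the group $\rho_\ell(\Gal_{K'})$ is an open subgroup of $\calG_\ell(\ZZ_\ell)$ of index $O(1)$.
\item\label{F:indep} The image of $\Gal_{K'}$ under $\prod_\ell\rho_\ell$ is $\prod_\ell\rho_\ell(\Gal_{K'})$.
\item\label{F:finite} Every $G_\ell$ is reductive. For large $\ell$ the group scheme $\calG_\ell$ is reductive, and $G_\ell$ is conjugate over $\Qbar_\ell$ to one of finitely many subgroups of $\GL_{n,\QQ}$.
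\item\label{F:minuscule} For every weight $\chi$ of $\Qbar_\ell^{\,n}$ and every root $\alpha$ of $G_\ell$, we have $\langle\chi,\alpha^\vee\rangle\in\{0,\pm1\}$.
\item\label{F:slope} If $U\subseteq\Qbar_\ell^{\,n}$ is a subrepresentation of $(G_\ell)_{\Qbar_\ell}$, then the image of this group in $\GL(U)$ has dimension at least $\beta^{-1}\dim U$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts \ref{F:index}--\ref{F:finite} are Propositions~2.3, 2.5, 2.9, 2.10 and Theorem~2.8 of \cite{LLZ}. They rest on Faltings' theorems and on \cite{Se,Zy}, among other work. Part \ref{F:minuscule} is Pink's theorem that the weights are minuscule \cite[Corollary~5.11]{Pi}.

By \cite[Theorem~6.2]{LLZ}, the subgroup of $G_\ell$ fixing a subspace $U\subseteq\QQ_\ell^n$ pointwise has codimension at least $\beta^{-1}\dim U$. By \cite[Lemma~3.4 and Proposition~3.5]{LLZ}, the same holds for subspaces defined over an extension of $\QQ_\ell$. This gives \ref{F:slope}.
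\end{proof}

\subsection{Volumes}
Let $\gG$ be the Lie algebra of $G_\ell$ and let $T$ be a maximal torus over $\Qbar_\ell$. Choose root vectors $E_\alpha$ with $[E_\alpha,E_{-\alpha}]=\alpha^\vee$. We norm the top exterior power of $\gG\otimes\Qbar_\ell$ by giving norm $1$ to the wedge product of a basis of the cocharacter group $X_*(T)$ and of all the $E_\alpha$. This norm is independent of the choices, since $E_\alpha$ and $E_{-\alpha}$ can only be rescaled inversely and the adjoint action has determinant $1$.

The volume $\vol(\kK)$ of a lattice $\kK$ in $\gG$, or in $\gG\otimes F$ for a finite extension $F/\QQ_\ell$, is the norm of the wedge product of a basis. We also write $\vol$ for the associated bi-invariant Haar measure on $G_\ell(\QQ_\ell)$.

\begin{lemma}\label{L:volume}
We have $\vol(\rho_\ell(\Gal_{K'}))\gg1$ for all $\ell$.
\end{lemma}

\begin{proof}
Each of these volumes is positive, so we may take $\ell$ large. Then $\calG_\ell$ is reductive and splits over an unramified extension, so its Lie algebra has volume $1$. With $m=\dim G_\ell$, this gives $\vol(\calG_\ell(\ZZ_\ell))=\ell^{-m}|\calG_\ell(\FF_\ell)|\geq(1-1/\ell)^m$. Now apply Proposition~\ref{P:facts}\ref{F:index}.
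\end{proof}

\subsection{Densities}
If $\pP\nmid\ell$ is a prime of good reduction, then $|A(\FF_\pP)|=f(\rho_\ell(\operatorname{Frob}_\pP))$. By the Chebotarev density theorem, $\delta_L(N)$ is therefore the probability that a Haar-random $\sigma\in\Gal_L$ satisfies
\begin{equation}\label{E:chebotarev}
|f(\rho_\ell(\sigma))|\leq\ell^{-\ord N}\qquad\text{for all }\ell\mid N.
\end{equation}
Frobenius elements over $K'$ also show that $f$ is not identically zero on the connected group $G_\ell$. Its zero set in $G_\ell(\QQ_\ell)$ thus has measure zero.

\section{Volume bounds for lattices}\label{S:lattices}

In this section and the next we fix $\ell$ and write $G=G_\ell$ and $\calG=\calG_\ell$. An element $X\in\gG$ acts on functions on $G$ by $Xh(x)=\frac{d}{dt}h(x\exp tX)|_{t=0}$. Our aim is the following estimate.

\begin{prop}\label{P:lattice}
Let $x\in\calG(\ZZ_\ell)$ be semisimple with $f(x)\neq0$. Let $\kK$ be a lattice of $\gG$ contained in $M_n(\ZZ_\ell)$, and suppose that
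\[
|X_1\cdots X_jf(x)|\leq|f(x)|\qquad\text{for all }1\leq j\leq n\text{ and }X_1,\dots,X_j\in\kK.
\]
Then $\vol(\kK)\ll|f(x)|^{1/\beta}$.
\end{prop}

Choose a maximal torus $T$ containing $x$ and a finite extension $F/\QQ_\ell$ over which it splits. We extend scalars to $F$, and to $\calO_F$ for lattices. Put $V=F^n$. Let $\tT$ be the Lie algebra of $T$, let $\Phi$ be the set of roots, and let $W$ be the Weyl group. A character of $T$ and its differential are denoted by the same letter.

\subsection{Passing to a graded lattice}
Consider the multilinear forms on $\gG$ given by
\[
\phi_j(X_1,\dots,X_j)=\frac{X_1\cdots X_jf(x)}{f(x)}\quad(1\leq j\leq n),\qquad
\psi_j(X_1,\dots,X_j)=\tr(X_1\cdots X_j)\quad(j\geq1),
\]
where the product in $\psi_j$ is the product of matrices. All of them take integral values on $\kK$. They are invariant under $T$, because $f$ is a class function and $T$ centralizes $x$.

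\begin{lemma}\label{L:graded}
There is a lattice $\kK'=\kK_0\oplus\bigoplus_{\alpha\in\Phi}\calO_F\,a_\alpha E_\alpha$, with $\kK_0\subseteq\tT$ and $a_\alpha\in F^\times$, such that $\vol(\kK')=\vol(\kK)$ and all the $\phi_j$ and $\psi_j$ are integral on $\kK'$.
\end{lemma}

\begin{proof}
Choose a cocharacter of $T$ whose pairings with the roots are distinct and nonzero. It gives a grading $\gG=\bigoplus_i\gG_i$ whose nonzero pieces are $\gG_0=\tT$ and the root spaces. Let $\kK_i$ be the projection to $\gG_i$ of $\kK\cap\bigoplus_{i'\leq i}\gG_{i'}$, and put $\kK'=\bigoplus_i\kK_i$. Suitable bases of $\kK$ and $\kK'$ differ by a unipotent triangular matrix, so the volumes agree.

Let $\phi$ be one of our forms. Take $X_s\in\kK_{i_s}$ for $1\leq s\leq j$, and choose $\widetilde X_s\in\kK$ differing from $X_s$ by terms of lower degree. By invariance, $\phi$ vanishes on homogeneous tuples of nonzero total degree. So $\phi(X_1,\dots,X_j)$ is zero if $\sum i_s\neq0$, and equals $\phi(\widetilde X_1,\dots,\widetilde X_j)$ if $\sum i_s=0$. In both cases it is integral.
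\end{proof}

\subsection{The torus and the root directions}
We will twice use the following observation. Suppose that the largest absolute value in a finite list of elements of $F$ is $R>0$ and is attained exactly $j$ times. Then the $j$-th elementary symmetric function $\mathsf e_j$ of the list has absolute value $R^j$. Note also that $|n!|^{-1}\leq n!$ for every $\ell$.

\begin{lemma}\label{L:torus}
For every weight $\chi$ of $V$ and every $H\in\kK_0$, we have $|\chi(H)|\leq n!\cdot|1-\chi(x)|$.
\end{lemma}

\begin{proof}
List the weights with multiplicity as $\chi_1,\dots,\chi_n$, and put $x_i=\chi_i(x)$ and $H_i=\chi_i(H)$. The $x_i$ are units. The series $\sum_{j\geq0}\tr(H^j)t^j=\sum_i(1-tH_i)^{-1}$ has integral coefficients, so it has no pole with $|t|<1$. Hence $|H_i|\leq1$.

With $c_i=x_i/(x_i-1)$ and $w_i=c_iH_i$, we have an identity of formal power series
\[
\frac{f(x\exp tH)}{f(x)}=\prod_{i=1}^n\big(1+c_i(\exp(tH_i)-1)\big).
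\]
For $k\geq1$, the $k$-th derivative at $0$ of the $i$-th factor is $w_iH_i^{k-1}$. By the Leibniz rule, $\phi_j(H,\dots,H)-j!\,\mathsf e_j(w)$ is a polynomial of degree at most $j-1$ in the $w_i$ with coefficients in $\calO_F$.

Suppose that $R=\max|w_i|$ exceeds $n!$, and let $j$ be the number of times it is attained. Then $|j!\,\mathsf e_j(w)|>R^{j-1}\geq1$, and so $|\phi_j(H,\dots,H)|>1$. This contradicts Lemma~\ref{L:graded}.
\end{proof}

\begin{lemma}\label{L:root}
Let $\alpha$ be a root, with reflection $s_\alpha$, and let $\chi$ be a weight of $V$ with $\langle\chi,\alpha^\vee\rangle\neq0$. Then
\[
|a_\alpha a_{-\alpha}|\leq n!\cdot|1-\chi(x)|\cdot|1-(s_\alpha\chi)(x)|.
\]
\end{lemma}

\begin{proof}
The claim is symmetric in $\chi$ and $s_\alpha\chi$, so it suffices to treat the weights with $\langle\chi,\alpha^\vee\rangle=1$. By Proposition~\ref{P:facts}\ref{F:minuscule}, the space $V$ is a direct sum of $T$-stable lines killed by $E_{\pm\alpha}$ and of planes on which
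\[
x=\begin{pmatrix}\chi(x)&0\\0&(s_\alpha\chi)(x)\end{pmatrix},\qquad
E_\alpha=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
E_{-\alpha}=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
There is one plane for each weight $\chi$ with $\langle\chi,\alpha^\vee\rangle=1$, counted with multiplicity. Computing the determinant on each plane gives
\[
\frac{f\big(x\exp(ta_\alpha E_\alpha)\exp(ua_{-\alpha}E_{-\alpha})\big)}{f(x)}=\prod_\chi(1-z_\chi tu),
\qquad z_\chi=\frac{a_\alpha a_{-\alpha}\,\chi(x)}{(1-\chi(x))(1-(s_\alpha\chi)(x))}.
\]
The product has at most $n/2$ factors. For $2j\leq n$, comparing coefficients shows that $\pm(j!)^2\mathsf e_j(z)$ is a value of $\phi_{2j}$ on $\kK'$. Since $(j!)^2$ divides $n!$, we get $|\mathsf e_j(z)|\leq n!$ for all $j$. Therefore $\max|z_\chi|\leq n!$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:lattice}}
Put $b_\alpha=-\log|a_\alpha|$ and $\nu(\chi)=-\log|1-\chi(x)|\geq0$. We normalize volumes in $\tT$ by $X_*(T)\otimes\calO_F$, so that
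\[
-\log\vol(\kK)=-\log\vol(\kK_0)+\sum_{\alpha\in\Phi}b_\alpha.
\]
We will bound both terms by averaging over $W$.

Let $\Omega_1,\dots,\Omega_t$ be the $W$-orbits of weights of $V$, and let $\nu_i$ be the mean of $\nu$ on $\Omega_i$. Number the orbits so that $\nu_1\geq\dots\geq\nu_t$, and set $\nu_{t+1}=0$. Let $U_i$ be the sum of the weight spaces for $\Omega_1\cup\dots\cup\Omega_i$. It is a subrepresentation, by the description of the $E_\alpha$ in the proof of Lemma~\ref{L:root}. Weight multiplicities are constant on orbits, so
\begin{equation}\label{E:f}
-\log|f(x)|=\sum_{i=1}^t(\nu_i-\nu_{i+1})\dim U_i.
\end{equation}

Let $r_i$ be the dimension of the span of the weights of $U_i$, and let $\Phi_i$ be the set of roots not orthogonal to all these weights. Put $r_0=0$ and $\Phi_0=\emptyset$. As $V$ is faithful, $r_t=\dim T$ and $\Phi_t=\Phi$. The image of $\gG$ in $\End(U_i)$ has dimension $r_i+|\Phi_i|$, so Proposition~\ref{P:facts}\ref{F:slope} gives
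\begin{equation}\label{E:slope}
r_i+|\Phi_i|\geq\beta^{-1}\dim U_i.
\end{equation}

Choose a basis $\mathcal B$ of $X^*(T)\otimes\QQ$ having $r_i-r_{i-1}$ elements in $\Omega_i$ for each $i$. For every $w\in W$, the set $w\mathcal B$ generates a subgroup of $X^*(T)$ of index $O(1)$, by Proposition~\ref{P:facts}\ref{F:finite}. Lemma~\ref{L:torus} therefore gives $-\log\vol(\kK_0)\geq\sum_{\chi\in\mathcal B}\nu(w\chi)-O(1)$. Averaging over $w$, we obtain
\begin{equation}\label{E:torus}
-\log\vol(\kK_0)\geq\sum_i\nu_i(r_i-r_{i-1})-O(1).
\end{equation}

Now let $\Psi$ be a $W$-orbit in $\Phi_i\setminus\Phi_{i-1}$. Consider the set of pairs $(\alpha,\chi)\in\Psi\times\Omega_i$ with $\langle\chi,\alpha^\vee\rangle\neq0$. It is nonempty and $W$-stable, so the uniform measure on it has uniform marginals. It is also preserved by the involution $(\alpha,\chi)\mapsto(-\alpha,s_\alpha\chi)$. For each pair, Lemma~\ref{L:root} says that
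\[
b_\alpha+b_{-\alpha}\geq\nu(\chi)+\nu(s_\alpha\chi)-O(1).
\]
Averaging over the pairs shows that the mean of $b_\alpha$ on $\Psi$ is at least $\nu_i-O(1)$. Hence
\begin{equation}\label{E:roots}
\sum_{\alpha\in\Phi}b_\alpha\geq\sum_i\nu_i\big(|\Phi_i|-|\Phi_{i-1}|\big)-O(1).
\end{equation}

Add \eqref{E:torus} and \eqref{E:roots}, sum by parts, and then use \eqref{E:slope} and \eqref{E:f}. This gives
\[
-\log\vol(\kK)\geq\sum_i(\nu_i-\nu_{i+1})\big(r_i+|\Phi_i|\big)-O(1)\geq-\beta^{-1}\log|f(x)|-O(1),
\]
which proves the proposition.

\section{Prime power version}\label{S:prime power}

Let $\Gamma$ be an open subgroup of $\calG(\ZZ_\ell)$ and let $x_0\in\calG(\ZZ_\ell)$. We write $\mu=\vol/\vol(\Gamma)$, which restricts to a probability measure on $\Gamma$ and on $x_0\Gamma$. Cosets will be needed in \S\ref{S:global} to combine different primes.

\begin{thm}\label{T:local}
For every integer $e\geq0$,
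\[
\mu\{x\in x_0\Gamma:|f(x)|\leq\ell^{-e}\}\ll\left(\frac{\ell^{-e/\beta}}{\vol(\Gamma)}\right)^{1/d}.
\]
The constant depends only on $A$.
\end{thm}

Let $\calP$ be the $\QQ_\ell$-vector space of functions on $G$ spanned by the minors of all sizes, including the constant $1$. It contains $f$ and has dimension at most $\sum_j\binom nj^2=d$. By the Cauchy--Binet formula, it is stable under left and right translations, and hence under $\gG$.

\subsection{Tangent lattices}

\begin{lemma}\label{L:tangent}
Let $Y\subseteq\calG(\ZZ_\ell)$ be a measurable set of positive volume. There is a lattice $\kK$ of $\gG$, contained in $M_n(\ZZ_\ell)$, such that $\vol(\kK)\gg\vol(Y)$ and
\[
|Xh(x)|\leq\sup_{s\in Y^{-1}Y}|h(xs)|\qquad\text{for all }X\in\kK,\ h\in\calP,\ x\in G(\QQ_\ell).
\]
\end{lemma}

\begin{proof}
The set $Y$ is Zariski dense in $G$, so $h\mapsto\sup_Y|h|$ is a norm on $\calP$. Let $h_1,h_2,\dots$ be a $\ZZ_\ell$-basis of its unit ball. For $y\in Y$, put
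\[
\kK_y=\{X\in\gG:|Xh_i(y)|\leq1\text{ for all }i\}.
\]
The matrix entries belong to the unit ball, so $yX$ is integral for every $X\in\kK_y$. Thus $\kK_y$ is a lattice contained in $M_n(\ZZ_\ell)$.

Let $m=\dim G$. For a set $I$ of $m$ indices, let $|J_I|$ be the absolute Jacobian, with respect to $\vol$, of the map $h_I=(h_i)_{i\in I}\colon G(\QQ_\ell)\to\QQ_\ell^m$. The linear forms $X\mapsto Xh_i(y)$ generate the dual lattice of $\kK_y$, so $m$ of them are a basis of it. For the corresponding $I$ we have $|J_I(y)|=\vol(\kK_y)^{-1}$.

A point with $J_I\neq0$ is isolated in its geometric fibre. By B\'ezout's theorem, each fibre has at most $n^m\deg\overline G$ such points, where $\overline G$ is the closure of $G$ in the space of matrices. This number is $O(1)$ by Proposition~\ref{P:facts}\ref{F:finite}. Since $h_I(Y)\subseteq\ZZ_\ell^m$, the change of variables formula gives
\[
\int_Y\vol(\kK_y)^{-1}\,d\vol(y)\leq\sum_I\int_Y|J_I|\,d\vol\ll1.
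\]
So some $y\in Y$ has $\vol(\kK_y)\gg\vol(Y)$, and we take $\kK=\kK_y$. By construction, $|Xh(y)|\leq\sup_Y|h|$ for $X\in\kK$ and $h\in\calP$. Applying this to the function $z\mapsto h(xy^{-1}z)$ proves the lemma.
\end{proof}

\subsection{Almost periods}
The next lemma provides a set $Y$ for which Lemma~\ref{L:tangent} can be applied $n$ times in succession. We will use the following consequence of Nakayama's lemma: a bounded subset of a $\QQ_\ell$-vector space of dimension at most $d$ has the same $\ZZ_\ell$-span as some $d$ or fewer of its elements.

\begin{lemma}\label{L:periods}
Let $\eta>0$ and $0<\theta\leq1$, and put $E=\{x\in x_0\Gamma:|f(x)|\leq\eta\}$. There is a measurable set $Y\subseteq\Gamma$ with $\mu(Y)\gg\theta^d$ such that $x(Y^{-1}Y)^n\subseteq E$ for all $x\in E$ outside a set of $\mu$-measure at most $\theta$.
\end{lemma}

\begin{proof}
For $y\in\Gamma$, define $f_y\in\calP$ by $f_y(x)=f(xy)$, and put
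\[
E_y=Ey^{-1}=\{x\in x_0\Gamma:|f_y(x)|\leq\eta\}.
\]
Let $\operatorname{ev}_x\in\calP^*$ denote evaluation at $x$. For a finite set $Z\subseteq x_0\Gamma$, let $\langle Z\rangle$ be the set of $x\in x_0\Gamma$ for which $\operatorname{ev}_x$ lies in the $\ZZ_\ell$-span of $\{\operatorname{ev}_z:z\in Z\}$. If $Z\subseteq E_y$, then $\langle Z\rangle\subseteq E_y$. Moreover, $\langle Z\rangle=\langle Z'\rangle$ for some $Z'\subseteq Z$ with $|Z'|\leq d$.

Define $k$ by $k+1=\lceil2nd^2/\theta\rceil$, and let $z_1,\dots,z_{k+1}$ be independent random points of $x_0\Gamma$. For fixed $y$, at most $d$ indices $i$ can satisfy
\[
z_i\in E_y\setminus\big\langle E_y\cap\{z_j:j\neq i\}\big\rangle.
\]
By symmetry, the index $i=k+1$ does so with probability at most $d/(k+1)$. Integrating over $y$, we find a set $Z$ of at most $k$ points with
\[
\int_\Gamma\mu\big(E_y\setminus\langle E_y\cap Z\rangle\big)\,d\mu(y)\leq\frac d{k+1}\leq\frac{\theta}{2nd}.
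\]
The integrand is at most $\theta/(nd)$ on a set of $y$ of measure at least $1/2$. The set $\langle E_y\cap Z\rangle$ takes at most $(k+1)^d$ values. So there is a set $Y\subseteq\Gamma$, of measure at least $\frac12(k+1)^{-d}\gg\theta^d$, on which $\langle E_y\cap Z\rangle$ is constant and the integrand is at most $\theta/(nd)$.

For $y,y'\in Y$ we then have $\mu(E_y\setminus E_{y'})\leq\theta/(nd)$. Equivalently, $\mu\{x\in E:xs\notin E\}\leq\theta/(nd)$ for every $s\in Y^{-1}Y$. By the right invariance of $\mu$, it follows that
\[
\mu\{x\in E:|f_s(x)|>\eta\}\leq\theta/d\qquad\text{for every }s\in(Y^{-1}Y)^n.
\]
Choose at most $d$ of these functions $f_s$ having the same $\ZZ_\ell$-span as all of them. Outside a subset of $E$ of measure at most $\theta$, the chosen functions are bounded by $\eta$, and therefore so are all the $f_s$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:local}}
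For an integer $i\geq e$, let $\delta_i$ be the measure of $\{x\in x_0\Gamma:|f(x)|=\ell^{-i}\}$. Suppose that $\delta_i>0$, and apply Lemma~\ref{L:periods} with $\eta=\ell^{-i}$ and $\theta=\delta_i/2$. Almost every element of $G(\QQ_\ell)$ is semisimple. We can therefore find a semisimple $x\in x_0\Gamma$ with $|f(x)|=\ell^{-i}$ such that $|f|\leq\ell^{-i}$ on $x(Y^{-1}Y)^n$.

Let $\kK$ be the lattice attached to $Y$ by Lemma~\ref{L:tangent}. For $j\leq n$ and $X_1,\dots,X_j\in\kK$, applying that lemma $j$ times gives
\[
|X_1\cdots X_jf(x)|\leq\sup_{s\in(Y^{-1}Y)^j}|f(xs)|\leq|f(x)|,
\]
where the second inequality uses $1\in Y^{-1}Y$. Proposition~\ref{P:lattice} now yields
\[
\delta_i^{\,d}\vol(\Gamma)\ll\vol(Y)\ll\vol(\kK)\ll\ell^{-i/\beta}.
\]
The zero set of $f$ has measure zero, so the measure in the theorem is $\sum_{i\geq e}\delta_i$. Our bounds for the $\delta_i$ form a geometric series of ratio $\ell^{-1/(d\beta)}\leq2^{-1/(d\beta)}$, and the theorem follows.

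\section{Arbitrary moduli}\label{S:global}

Let $L/K$ be a finite extension such that $\rho_\ell(\Gal_L)\subseteq\calG_\ell(\ZZ_\ell)$ for all $\ell$. This holds if $L\supseteq K'$, and it holds for every $L$ if the monodromy groups of $A$ are connected. Given distinct primes $\ell_1,\dots,\ell_s$, define
\[
\Gamma_i=\rho_{\ell_i}\Big(\Gal_L\cap\bigcap_{j<i}\ker\rho_{\ell_j}\Big).
\]
Once the values $\rho_{\ell_j}(\sigma)$ for $j<i$ are fixed, the possible values of $\rho_{\ell_i}(\sigma)$ form a coset of $\Gamma_i$. For Haar-random $\sigma\in\Gal_L$, the conditional distribution on this coset is uniform.

\begin{lemma}\label{L:chain}
Each $\Gamma_i$ is open in $\calG_{\ell_i}(\ZZ_{\ell_i})$. There are integers $D_i\geq1$ such that $\vol(\Gamma_i)\gg D_i^{-1}$ and $\prod_iD_i\leq[LK':K']$.
\end{lemma}

\begin{proof}
Replacing $L$ by $LK'$ can only shrink the $\Gamma_i$, so assume that $L\supseteq K'$. By Proposition~\ref{P:facts}\ref{F:indep}, the image of $\Gal_L$ in $\prod_i\rho_{\ell_i}(\Gal_{K'})$ has index at most $[L:K']$. This index is the product of the indices $D_i=[\rho_{\ell_i}(\Gal_{K'}):\Gamma_i]$. Lemma~\ref{L:volume} gives the bound on the volumes.
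\end{proof}

\subsection{Proof of Theorem~\ref{T:density}}
Write $N=\prod_i\ell_i^{e_i}$. Use \eqref{E:chebotarev}, and apply Theorem~\ref{T:local} to each conditional distribution in turn. With Lemma~\ref{L:chain}, this gives
\[
\delta_L(N)^d\leq\prod_iC\,D_i\,\ell_i^{-e_i/\beta}\leq C^{\omega(N)}\,[L:K]\,N^{-1/\beta}
\]
for a constant $C$ depending only on $A$. The theorem follows because $C^{\omega(N)}\ll_\varepsilon N^\varepsilon$ for every $\varepsilon>0$.

\subsection{Proof of Theorem~\ref{T:unconditional}}
Let $\ell_1,\dots,\ell_s$ be the primes dividing $M$, and form the groups $\Gamma_i$ for the field $LK'$. Then $\prod_iD_i\leq[L:K]$. Consider a coset of $\Gamma_i$ in $\calG_{\ell_i}(\ZZ_{\ell_i})$, and let $\ell_i^{-e}$ be the maximum of $|f|$ on it. For this $e$ the measure in Theorem~\ref{T:local} equals $1$. Hence $\ell_i^e\leq CD_i^\beta$, with $C$ depending only on $A$.

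Choosing the coordinates one at a time, we obtain $\sigma\in\Gal_{LK'}$ such that $|f(\rho_{\ell_i}(\sigma))|^{-1}\leq CD_i^\beta$ for every $i$. The primes $\pP$ of $L$ whose Frobenius class in $\Gal(L(A[M])/L)$ contains $\sigma$ have positive density. For such a prime, the integer $N=\gcd(M,|A(\FF_\pP)|)$ satisfies
\[
N\leq\prod_{\ell_i\mid N}CD_i^\beta\leq C^{\omega(N)}[L:K]^\beta.
\]
Thus $N\ll_\varepsilon[L:K]^{\beta+\varepsilon}$. If $\delta_L(M)=1$, then $N=M$, which gives the bound for $m_A(L)$. No smaller exponent is possible, since $m_A(L)\geq|A(L)_{\tors}|$.

\subsection{Proof of Theorem~\ref{T:main}}
By \cite[Theorem~1.1]{LLZ}, the Mumford--Tate conjecture for $A$ gives $\beta_A=\gamma_A$. Now apply Theorem~\ref{T:unconditional}.

\section{The generic case}\label{S:generic}

We now prove Theorem~\ref{T:generic}. Put $\gamma=n/\dim\GSp_n$, where $\dim\GSp_n=n(n+1)/2+1$. The main step is a count of orbits at a single prime.

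\begin{prop}\label{P:orbits}
Let $\Gamma$ be an open subgroup of $\GSp_n(\ZZ_\ell)$ and let $e\geq1$. The number $\kappa$ of orbits of $\Gamma$ on $(\ZZ/\ell^e\ZZ)^n$ is at most $(e+1)^C\vol(\Gamma)^{-\gamma}$, where $C$ depends only on $n$.
\end{prop}

\subsection{Entropy}
Let $\xi$ be a random vector in $\QQ_\ell^k$ with density $p$, relative to the Haar measure giving $\ZZ_\ell^k$ mass $1$. Its entropy is $\Ent(\xi)=-\EE\log p(\xi)$. We will use the chain rule, the fact that conditioning does not increase entropy, and the formula $\Ent(B\xi)=\Ent(\xi)+\log|\det B|$ for an invertible matrix $B$. These are proved exactly as over the reals \cite[Chapter~8]{CT}.

\begin{lemma}\label{L:gibbs}
Let $\xi\in\QQ_\ell$ be a random variable with a density, and suppose that $\EE\,\lvert\ord\xi\rvert\leq b$ for some $b\geq1$. Then $\Ent(\xi)\leq\EE\log|\xi|+1+\log(2b+1)$.
\end{lemma}

\begin{proof}
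The function $r(t)=|t|^{-1}\exp(-\lvert\ord t\rvert/b)$ on $\QQ_\ell$ has integral at most $2b+1$. Jensen's inequality gives $\Ent(\xi)\leq-\EE\log r(\xi)+\log\int r$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:orbits}}
Choose one of the $\kappa$ orbits $O$ uniformly at random, and then choose $v$ uniformly in its preimage in $\ZZ_\ell^n$. Put $h=\Ent(v\mid O)$ and $h'=\Ent(v)$, so that
\[
h'-h=\log\kappa.
\]
Take independent copies $(O_i,v_i)$ of $(O,v)$ for $0\leq i\leq n$. Let $\bv$ be the matrix with columns $v_1,\dots,v_n$, and let $\bO=(O_1,\dots,O_n)$. Write $c_{ij}=\langle v_i,v_j\rangle$ for the symplectic pairings, and set
\[
\Delta=\EE\log|\det\bv|,\qquad\Lambda=\EE\log|c_{12}|.
\]

The density of $\bv$ is at most $\ell^{n^2e}$. For a Haar-random matrix in $M_n(\ZZ_\ell)$, each of the events $\ord\det\bv\geq j$ and $\ord c_{12}\geq j$ has probability at most $n\ell^{-j/n}$. Indeed, each of these valuations is a sum of at most $n$ variables whose tails are bounded by that of the valuation of a uniform element of $\ZZ_\ell$. So for our $\bv$, both valuations have expectation $O(e)$. In particular $\Delta$ and $\Lambda$ are finite. In this proof, $a\lesssim b$ means $a\leq b+C\log(e+1)$ with $C$ depending only on $n$.

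\smallskip\noindent\emph{Step 1: lower bounds for $\Delta$ and $\Lambda$.}
By Cramer's rule, each coordinate $\xi_i$ of $\bv^{-1}v_0$ is a ratio of two determinants with the same distribution. Thus $\EE\log|\xi_i|=0$ and $\EE\,\lvert\ord\xi_i\rvert=O(e)$. Lemma~\ref{L:gibbs} gives
\[
h'-\Delta=\Ent(\bv^{-1}v_0\mid\bv)\leq\sum_i\Ent(\xi_i)\lesssim0.
\]
In the same way, $h'+\Delta=\Ent(c_{10},\dots,c_{n0}\mid\bv)\lesssim n\Lambda$. Therefore
\begin{equation}\label{E:step1}
h'\lesssim\Delta,\qquad\tfrac2nh'\lesssim\Lambda.
\end{equation}

\smallskip\noindent\emph{Step 2: the entropy of the pairings.}
For $0\leq j\leq n$, put $u_j=\Ent(c_{10},\dots,c_{j0}\mid O_0,\bv)$. Then $u_0=0$ and $u_n=h+\Delta$. The increments $u_j-u_{j-1}$ are nonincreasing, because the $v_i$ are exchangeable and conditioning does not increase entropy; this is Han's argument \cite{Han}. Hence $u_j\geq\frac jn(h+\Delta)$.

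Let $\mathbf c$ be the vector of the $c_{ij}$ with $1\leq i<j\leq n$ and $(i,j)\neq(1,2)$. It has $q=\binom n2-1$ coordinates. Split it into the blocks $(c_{1,j+1},\dots,c_{j,j+1})$ for $2\leq j\leq n-1$. Given $\bO$ and $v_1,\dots,v_j$, the block indexed by $j$ has entropy $u_j$. These data determine $c_{12}$ and the earlier blocks, so the chain rule gives
\begin{equation}\label{E:step2}
\Ent(\mathbf c\mid c_{12},\bO)\geq\sum_{j=2}^{n-1}u_j\geq\frac qn(h+\Delta).
\end{equation}

\smallskip\noindent\emph{Step 3: invariance under $\Gamma$.}
Consider the map $\pi(\bv)=c_{12}^{-1}\mathbf c\in\QQ_\ell^q$, defined on the invertible matrices with $c_{12}\neq0$. Two bases with proportional Gram matrices differ by a unique similitude. So the nonempty fibres of $\pi$ are free orbits of $\GSp_n(\QQ_\ell)$. We claim that
\begin{equation}\label{E:jacobian}
d\bv=|\det\bv|\,|c_{12}|^{q+1}\,d\vol\,d\pi,
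\end{equation}
where $d\vol$ is the Haar measure along the fibres.

To check this, use the coordinates $X\mapsto(1+X)\bv$ near $\bv$, in which $d\bv=|\det\bv|^n\,dX$. If $J$ is the matrix of the pairing, the derivative of the Gram matrix is $X\mapsto\bv^t(X^tJ+JX)\bv$. The map $X\mapsto X^tJ+JX$ sends $M_n(\ZZ_\ell)$ onto the integral alternating matrices, with kernel $\mathfrak{sp}_n(\ZZ_\ell)$. The matrix $\bv$ acts on alternating matrices with determinant $(\det\bv)^{n-1}$. Thus $d\bv$ is $|\det\bv|$ times the product of the Haar measure of $\Sp_n$ and $dc_{12}\,d\mathbf c$. Finally,
\[
dc_{12}\,d\mathbf c=|c_{12}|^{q+1}\,\frac{dc_{12}}{|c_{12}|}\,d\pi,
\]
and along a fibre $dc_{12}/|c_{12}|$ is the Haar measure on the similitude factor. This proves \eqref{E:jacobian}.

Given $\bO$, the density $p$ of $\bv$ is invariant under $\Gamma$, and so are $|\det\bv|$ and $|c_{12}|$. Integrating over the part $\Gamma\bv$ of the fibre, we see that the density of $\pi$ at $\pi(\bv)$ is at least $p(\bv)\,|\det\bv|\,|c_{12}|^{q+1}\vol(\Gamma)$. Since $\Ent(\bv\mid\bO)=nh$, it follows that
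\[
\Ent(\pi\mid\bO)\leq nh-\Delta-(q+1)\Lambda-\log\vol(\Gamma).
\]
On the other hand,
\[
\Ent(\pi\mid\bO)\geq\Ent(\pi\mid c_{12},\bO)=\Ent(\mathbf c\mid c_{12},\bO)-q\Lambda.
\]
Combining these two inequalities with \eqref{E:step2}, we obtain
\[
\frac qn(h+\Delta)+\Delta+\Lambda-nh\leq-\log\vol(\Gamma).
\]
By \eqref{E:step1}, this implies
\[
\frac{q+n+2}{n}\,h'-\frac{n^2-q}{n}\,h\lesssim-\log\vol(\Gamma).
\]
Both $q+n+2$ and $n^2-q$ equal $\dim\GSp_n$. The left side is therefore $\gamma^{-1}\log\kappa$, and the proposition is proved.

\subsection{Proof of Theorem~\ref{T:generic}}
By Burnside's lemma, the number of orbits of $\Gal_L$ on $A[N]$ is the mean of $|A[N]^\sigma|$ over $\sigma\in\Gal_L$. A fixed isogeny changes this mean by a bounded factor, and enlarging $L$ can only increase the number of orbits. To bound this number, we may thus extend $K$ and assume that $A$ is principally polarized.

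Write $N=\prod_i\ell_i^{e_i}$, and take $\Gamma_i$ as in \S\ref{S:global}. The stabilizer in $\Gal_L$ of a point of $\prod_{j<i}A[\ell_j^{e_j}]$ acts on $A[\ell_i^{e_i}]$ through a group containing $\Gamma_i$. So the number of orbits on $A[N]$ is at most the product of the numbers of orbits of $\Gamma_i$ on $A[\ell_i^{e_i}]$. By Proposition~\ref{P:orbits} and Lemma~\ref{L:chain}, it is at most
\[
\prod_i(e_i+1)^{O(1)}D_i^\gamma\ll_\varepsilon N^\varepsilon[L:K]^\gamma.
\]

Suppose that $\sigma$ satisfies \eqref{E:chebotarev}. The elementary divisors of the matrices $1-\rho_\ell(\sigma)$ then show that $|A[N]^\sigma|\geq N$. Hence $N\delta_L(N)$ is at most the number of orbits, which proves the upper bound for $\delta_L(N)$.

For the lower bound, let $L=K(A[M])$ and $N=M^{2g}\ell$. Comparison with a principally polarized isogenous variety gives $[L:K]\ll M^{\dim\GSp_n}$, that is, $[L:K]^\gamma\ll M^{2g}$. Every $\sigma\in\Gal_L$ satisfies \eqref{E:chebotarev} at the primes dividing $M$.

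For large $\ell$, the group $\rho_\ell(\Gal_{K'})$ has bounded index in $\GSp_n(\ZZ_\ell)$ and so contains $\Sp_n(\ZZ_\ell)$. Its similitude character is cyclotomic and surjective, so it is all of $\GSp_n(\ZZ_\ell)$. By Proposition~\ref{P:facts}\ref{F:indep}, the same holds for $\Gal_{LK'}$ when $\ell\nmid M$. Counting the conjugates of regular elements of the split torus shows that a proportion $\gg1/\ell$ of $\GSp_n(\FF_\ell)$ has eigenvalue $1$. Therefore
\[
\delta_L(N)\gg\delta_{LK'}(N)\gg\ell^{-1}\gg[L:K]^\gamma/N.
\]

\section{Some examples}\label{S:examples}

We first show that Theorem~\ref{T:main} says more than a bound for the torsion on the isogeny class. The construction uses the group $\SO_3$, as in the counterexample of Katz \cite{Ka}.

\begin{prop}
Suppose that $g\geq3$ and that the $\ell$-adic monodromy groups of $A$ equal $\GSp_{2g}$. There are finite extensions $L/K$ of arbitrarily large degree such that
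\[
m_A(L)\gg[L:K]^{2/(12g-17)},
\]
while $|A'(L)_{\tors}|\ll1$ for every abelian variety $A'$ isogenous to $A$ over $L$.
\end{prop}

\begin{proof}
For large $\ell$, we have seen that $\Gal(K'(A[\ell])/K')=\GSp_{2g}(\FF_\ell)$. Write the symplectic space $A[\ell]$ as $(U\oplus U^\vee)\perp U'$ with $\dim U=3$. Let $L$ be the fixed field of $\SO_3(\FF_\ell)\times\Sp_{2g-6}(\FF_\ell)$, where the first factor acts on $U\oplus U^\vee$ and the second on $U'$. Then $[L:K]\asymp\ell^{12g-17}$.

Every element of $\SO_3(\FF_\ell)$ fixes a nonzero vector in $U$ and one in $U^\vee$. Hence $\ell^2$ divides $m_A(L)$. However, $A[\ell]$ has no trivial composition factor as a $\Gal_L$-module. The same is then true of $A'[\ell]$, so $A'(L)$ has no point of order $\ell$. By Proposition~\ref{P:facts}\ref{F:indep}, the integers $m_A(L)$ and $m_A(K')$ have the same prime-to-$\ell$ part. Thus $|A'(L)_{\tors}|$ divides $m_A(K')$.
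\end{proof}

\begin{remark}
Theorem~\ref{T:density} fails without its connectedness hypothesis. Let $A=E_1\times E_2$ over $K=\QQ$, where $E_1$ and $E_2$ have complex multiplication by $\QQ(i)$ and $\QQ(\sqrt{-3})$ respectively. The Mumford--Tate conjecture holds for $A$, and its Mumford--Tate group has dimension $3$. So $\beta_A=4/3$.

For $\ell\geq5$, let $L$ be the maximal real subfield of $\QQ(\zeta_{12\ell})$, which has degree $2(\ell-1)$. A set of primes of $L$ of density $1/2$ has degree one and lies over primes $p\equiv-1\pmod{12\ell}$. Both curves are supersingular at these primes, so $|A(\FF_\pP)|=(p+1)^2$. Hence $\delta_L(\ell^2)\geq1/2$, although $\ell^2\asymp[L:\QQ]^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} J. Alessandr\`i and N. Coppola, \emph{Torsion points on $\GL_2$-type abelian varieties}, arXiv:2602.21047.

\bibitem{AFZ} N. Alon, J. Fox and Y. Zhao, \emph{Efficient arithmetic regularity and removal lemmas for induced bipartite patterns}, Discrete Anal. (2019), Paper No.~3.

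\bibitem{Br} F. Breuer, \emph{Torsion bounds for elliptic curves and Drinfeld modules}, J. Number Theory \textbf{130} (2010); arXiv:0810.3147.

\bibitem{CF} V. Cantoral Farf\'an, \emph{Torsion for abelian varieties of type III}, J. Number Theory \textbf{198} (2019); arXiv:1711.04813.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of information theory}, second edition, Wiley, 2006.

\bibitem{CS} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. \textbf{20} (2010), 1367--1396.

\bibitem{CY} J. Cullinan and J. Yelton, \emph{Divisibility of torsion subgroups of abelian surfaces over number fields}, Canad. J. Math. \textbf{74} (2022).

\bibitem{DKK} J. Draisma, H. Kraft and J. Kuttler, \emph{Nilpotent subspaces of maximal dimension in semi-simple Lie algebras}, Compos. Math. \textbf{142} (2006), 464--476.

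\bibitem{GW} B. G\"artner and E. Welzl, \emph{A simple sampling lemma: analysis and applications in geometric optimization}, Discrete Comput. Geom. \textbf{25} (2001), 569--590.

\bibitem{Gr} P. T. Gressman, \emph{Uniform geometric estimates of sublevel sets}, J. Anal. Math. \textbf{115} (2011), 251--272.

\bibitem{Han} T. S. Han, \emph{Nonnegative entropy measures of multivariate symmetric correlations}, Information and Control \textbf{36} (1978), 133--156.

\bibitem{HR10} M. Hindry and N. Ratazzi, \emph{Torsion dans un produit de courbes elliptiques}, J. Ramanujan Math. Soc. \textbf{25} (2010); arXiv:0804.3031.

\bibitem{HR12} M. Hindry and N. Ratazzi, \emph{Points de torsion sur les vari\'et\'es ab\'eliennes de type GSp}, J. Inst. Math. Jussieu \textbf{11} (2012), 27--65.

\bibitem{HR16} M. Hindry and N. Ratazzi, \emph{Torsion pour les vari\'et\'es ab\'eliennes de type I et II}, Algebra Number Theory \textbf{10} (2016); arXiv:1505.05620.

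\bibitem{Ka} N. M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{LLZ} S. Le Fourn, D. Lombardo and D. Zywina, \emph{Torsion bounds for a fixed abelian variety and varying number field}, arXiv:2208.02345.

\bibitem{Ma} D. Masser, letter to D. Bertrand, 1986.

\bibitem{Pi} R. Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. \textbf{495} (1998), 187--237.

\bibitem{Ra} N. Ratazzi, \emph{Borne sur la torsion dans les vari\'et\'es ab\'eliennes de type CM}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007); arXiv:math/0502185.

\bibitem{Se} J.-P. Serre, \emph{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. \textbf{88} (2013), 541--554.

\bibitem{Zy} D. Zywina, \emph{An effective open image theorem for abelian varieties}, arXiv:1910.14171.

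\end{thebibliography}

\end{document}
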